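\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Ha}{Ha}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
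\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\Hf}{H^1_{\mathrm{f}}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\eps}{\varepsilon}

\title{The Bloch--Kato conjecture for $\GSp(4)\times\GL(2)$ by congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new proof of the theorem of Loeffler and Zerbes on the Bloch--Kato conjecture for critical values of the degree 8 $L$-functions of $\GSp_4\times\GL_2$. The proof needs no Hida or Coleman families for $\GSp_4$ and no families of Euler systems. In their place we use multiplication by the Hasse invariant and a Kolyvagin argument over a Hecke algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Bloch--Kato conjecture predicts that the Selmer group of a geometric Galois representation is zero whenever the associated $L$-value is not. Loeffler and Zerbes \cite{LZ21} proved this for a critical twist of the 8-dimensional representation attached to ordinary cusp forms $\pi$ on $\GSp_4$ and $\sigma$ on $\GL_2$. In this paper we give a simpler proof of their result, Theorem \ref{thm:main} below. It covers all their weights and primes, and it does not need their hypothesis that $\pi$ be deformable. No result of \cite{LZ21} is used.

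Both proofs start from the Euler system of \cite{HJS20} and the regulator formula of \cite{LZ20b}, which relates that Euler system to periods in the higher Hida theory of \cite{Pil20,LPSZ21}. The formula holds only in the non-critical, or \emph{geometric}, weights. These approach a critical weight $p$-adically only when both components of the weight of $\pi$ vary. Most of \cite{LZ21} is therefore spent on constructing pullback maps in higher Coleman theory, in order to obtain a three-variable $p$-adic $L$-function. Comparing this function with a family of Euler systems then requires Perrin-Riou's logarithm, Eichler--Shimura isomorphisms in families, and a leading term argument where those isomorphisms degenerate.

We avoid all of these steps. The periods are pairings with coherent classes pushed forward from $\GL_2\times_{\GL_1}\GL_2$, which we call \emph{cycles}. Modulo $p^n$, a power of the Hasse invariant carries the cycles of a geometric weight to those of the critical weight. It does not pick out an eigenform, so we keep the whole Hecke module in the geometric weight. Given a non-zero Selmer class, we lift it to the Hecke algebra, allowing ramification at a few primes. The local coordinates of the lift are the coefficients of a \emph{linear} relation between Kolyvagin derivatives of the cycles. Such a relation can be checked one eigenform at a time, and there the unknown ratio of \'etale and coherent periods cancels. Carried back to the critical weight, the relation says that the $L$-value is divisible by $p^{n-C}$, with $C$ independent of $n$. So the $L$-value is zero.

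Several of the ingredients are borrowed. Changing the weight by the Hasse invariant is the method of Katz \cite{Kat73}; its use in higher cohomology comes from \cite{Pil20,BP22}, and \S\ref{sect:integral} adapts an argument of \cite{Pil20}. The derivative classes are Kolyvagin's. Their use on the analytic side follows Mazur--Tate and Kurihara \cite{Kur14}, and auxiliary primes with non-zero Euler factor replace the cyclotomic tower as in \cite[\S 9.1]{Rub00}. Lifting at the cost of extra ramification is in the spirit of Ramakrishna \cite{Ram02}. That a single period serves for all tame levels is also the basis of the leading term argument of \cite{LZ20}. Later work has strengthened the interpolation step of \cite{LZ21} (see \cite{BP23,GR24}) and has treated non-ordinary local conditions for Kolyvagin systems \cite{LZ25}. We do not use these results.

\begin{remark}
The main inputs are stated in \S\ref{sect:summary}; all of them also underlie \cite{LZ21}. In particular our proof, like theirs, rests on the regulator formula of \cite{LZ20b}. The posted version of that paper assumes a vanishing statement in rigid cohomology, which the final version of \cite{LZ20} removes from the parallel argument for $\GSp_4$. We do not reprove the formula. We apply it to Klingen-ordinary representations, which is the generality in which it is stated.
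\end{remark}

\section{Preliminaries}

\subsection{Notation}

Let $p$ be a prime and $L$ a sufficiently large finite extension of $\Qp$, with integers $\cO$. The valuation $v$ satisfies $v(p)=1$. The cyclotomic character has Hodge--Tate weight $1$, and $\Frob_\ell$ is an arithmetic Frobenius. We put $G=\GSp_4$ and $H=\GL_2\times_{\GL_1}\GL_2$.

\subsection{The Galois representation}

Let $\pi$ be a globally generic cuspidal automorphic representation of $G$, cohomological of weight $\nu=(r_1,r_2)$ with $r_1\ge r_2\ge0$. Let $\sigma$ be generated by a newform $g$ of weight $t_2+2\ge2$. Both are unramified at $p$. We write $\chi_\pi,\chi_\sigma$ for their characters and $\Pi,\Sigma$ for their unitary twists. We work in the critical range
\[ t_1:=r_1-r_2-2-t_2\ \ge\ -1. \]
Let $S$ be a finite set of places containing $p$, $\infty$ and the ramified primes, and let $G_S$ be the Galois group of the maximal extension of $\QQ$ unramified outside $S$.

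The Galois representation $V(\pi)$ has Hodge--Tate weights $0,-r_2-1,-r_1-2,-r_1-r_2-3$. Let $\alpha,\beta,\gamma,\delta$ be the Hecke parameters of $\pi_p$, in order of increasing valuation. We say $\pi$ is \emph{Klingen-ordinary} if $v(\alpha\beta)=r_2+1$, and \emph{ordinary} if also $v(\alpha)=0$. In the Klingen-ordinary case, weak admissibility gives a $G_{\Qp}$-stable plane $V(\pi)^+$ with weights $0,-r_2-1$. Put
\[ V=V(\pi)^*\otimes V(\sigma)^*(-1-r_1). \]
It is pure of weight $t_1$. Four of its Hodge--Tate weights are $\ge1$ and the other four are $\le-1-t_1$. Fix a stable lattice $T\subset V$, with residual representation $\bar T$, and put
\[ D=T^*(1),\qquad D^+=D\cap\big(V(\pi)^+\otimes V(\sigma)\big)(r_1+2),\qquad \Omega_0=\QQ(T,\mu_{p^\infty}). \]

\begin{assumption}\label{ass}
The representations $\pi$ and $\sigma$ are ordinary at $p$, and:
\begin{itemize}
\item[(H1)] $\bar T$ is absolutely irreducible.
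\item[(H2)] Some $\tau\in G_{\QQ(\mu_{p^\infty})}$ has $T/(\tau-1)T\cong\cO$.
\item[(H3)] $H^1(\Omega_0/\QQ,\bar T)=H^1(\Omega_0/\QQ,\bar D)=0$.
\item[(P)] No constituent of $\bar T|_{G_{\Qp}}$ is trivial or cyclotomic.
\end{itemize}
\end{assumption}

Conditions (H1)--(H3) are among the big image conditions of \cite[\S3.5]{MR04}. They force $\chi_\pi\chi_\sigma$ to be residually non-trivial. Otherwise $\tau$ would act on $\bar T$ through $\mathrm{Sp}_4\times\mathrm{SL}_2\to\mathrm{SO}_8$, and its fixed space would have even dimension.

\subsection{Selmer classes}

\begin{lemma}\label{lem:s}
If $\Hf(\QQ,V)\ne0$, there is a non-torsion class $s\in H^1(G_S,D)$ which is trivial at the places of $S\setminus\{p\}$ and which at $p$ comes from $H^1(\Qp,D^+)$.
\end{lemma}

\begin{proof}
The representation $V$ has four positive weights, and complex conjugation has a 4-dimensional fixed space. So the global duality formula gives $\dim\Hf(\QQ,V^*(1))=\dim\Hf(\QQ,V)$. Take a non-zero class in the first group. The representation $V^*(1)$ has negative weight and is pure at every prime $\ell\ne p$ \cite{Car12}, so $\Hf(\QQ_\ell,V^*(1))=0$. The quotient $(D/D^+)[1/p]$ has Hodge--Tate weights $\le0$ and, by (P), no invariants, so its local $\Hf$ is zero too. A multiple of our class is therefore as required.
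\end{proof}

\section{Summary of higher Hida theory and the Euler system}\label{sect:summary}

\subsection{The Klingen tower}

We follow \cite[\S\S9--11]{Pil20} and \cite[\S3]{LPSZ21}. Let $K^p$ be the quasi-paramodular tame level of $\pi$ \cite{Oka19}. If it is not neat, we work at a neat normal subgroup and apply the trace to all classes. Let $X/\cO$ be a smooth toroidal compactification of the Siegel threefold of level $K^pG(\ZZ_p)$. Write $\partial$ for its boundary, $A$ for the semi-abelian surface, and $\omega$ for the conormal sheaf of $A$. Put
\[ \cV^{k,w}=\Sym^k\omega\otimes(\det\omega)^w(-\partial),\qquad \cV_\nu=\cV^{k,w}\ \text{ for }\ (k,w)=(r_1+r_2+2,\ 1-r_2). \]
The spherical Hecke algebra $\TT$ outside $S$, with coefficients in $\cO$, acts on $H^1$ of $\cV_\nu$ by the transposes of its operators on the Serre dual $H^2$. Let $\lambda_\pi:\TT\to\cO$ be the character of $\pi$.

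Let $\fX$ be the formal locus where the $p$-rank is $\ge1$. Let $\fX(p^j)\to\fX$ be the affine \'etale cover classifying subgroups $C\subset A$ locally isomorphic to $\mu_{p^j}$. Modulo $p^n$, for $j\ge n$, the sheaf $\omega$ has a line bundle quotient $\omega_C$ on $\fX(p^j)$, whose $(p-1)p^{n-1}$-th power is canonically trivial. Let $\fF_\nu$ be the sheaf on $\fX(p)$ whose reduction modulo $p^n$ is the direct limit over $j$ of the pushforwards of $\omega_C^k\otimes(\det\omega)^w(-\partial)$. It receives a map from $\cV_\nu$.

For every weight, the cohomology of $\fF_\nu$ carries an action of $\TT$ and of
\[ (\cU f)(A,C)=p^{-3-w}\sum_{\varphi}\varphi^*f(\varphi(A),\varphi(C)). \]
Here $\varphi$ runs over the isogenies of type $\mathrm{diag}(p^2,p,p,1)$ that are injective on $C$. The operator $\cU$ lowers the level $j$ when $j\ge2$. By a \emph{classical class} we mean a class in $H^1$ of $\cV_\nu$ in characteristic zero, at some Klingen level $\Kl(p^j)$. Classical classes restrict $\cU$-equivariantly to $H^1(\fX(p),\fF_\nu)[1/p]$. We write $e$ for the ordinary projector of $\cU$.

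\begin{theorem}[{\cite[\S3]{LPSZ21}}]\label{thm:hida}
If $r_1\ge r_2\ge1$, then $e$ is defined on $H^1(\fX(p),\fF_\nu)$, and its image $M_\nu$ is finite free over $\cO$. Restriction identifies the ordinary classical classes of level $\Kl(p)$ with $M_\nu[1/p]$.
\end{theorem}

We fix a non-zero ordinary class $\eta$ of level $K^p\Kl(p)$ in the $\pi$-part of the dual $H^2$. For a classical class $x$, we write $\langle x,\eta\rangle$ for the Serre pairing of $ex$ with $\eta$.

\subsection{Cycles}

The ordinary locus of the Shimura variety of $H$ embeds as a closed divisor in the Klingen tower \cite[\S4]{LPSZ21}. The Gysin map sends a cuspidal $p$-adic modular form $F$ for $H$, of weights adding up to $r_1-r_2+2$, to a class $\iota_*F\in H^1(\fX(p),\fF_\nu)$. If $F$ is classical, this is the restriction of the classical pushforward. We apply it to
\[ E^\Phi(0,t_1+1)\boxtimes g^{[p]}. \]
Here $g^{[p]}$ is the $p$-depletion of $g$, and $E^\Phi$ is the depleted Eisenstein series of \cite[\S7]{LPSZ21} attached to a prime-to-$p$ Schwartz function $\Phi$. This series is defined for every integer $t_1$, has weight $t_1+2$, and is classical if $t_1\ge-1$. It is integral if $\Phi$ is. Modulo $p^n$ it depends only on $t_1$ modulo $(p-1)p^{n-1}$.

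A \emph{test datum} is a finite $\cO$-linear combination of pairs $(\Phi,u)$, with $\Phi$ integer-valued and $u\in(G\times\GL_2)(\mathbf{A}_{\mathrm f}^p)$. Each pair is pushed forward, after translation by $u$, from the level of $H$ at which it is defined. We fix a datum at $S$. For $m$ square-free and prime to $S$, we use at the primes $\ell\mid m$ the integral data of \cite[\S\S7--8]{HJS20}. These do not depend on the weights, apart from normalising powers of $\ell$. The resulting class is defined over $\ZZ[\mu_m]$.

Let $\Gamma_m$ be the largest $p$-group quotient of $(\ZZ/m)^\times/\langle p\rangle$. The prime $p$ splits completely in the corresponding subfield of $\QQ(\mu_m)$. Taking the trace to this field, we obtain
\[ x_m(\nu,g)\in H^1(\fX(p),\fF_\nu)[\Gamma_m]. \]
For a character $\Psi$ of $\Gamma_m$ with values in an $\cO$-algebra, we denote specialisation at $\Psi$ by $x_m(\Psi)$, and similarly for Galois cohomology classes.

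\subsection{Periods in the critical range}

\begin{theorem}[{\cite[\S\S8--10]{LPSZ21}}]\label{thm:crit}
The datum at $S$ can be chosen so that $\langle x_1(\nu,g),\eta\rangle$ is a non-zero multiple of
\[ \prod_{y}\Big(1-\frac{p^{r_1+1}}{\alpha y}\Big)\Big(1-\frac{p^{r_1+1}}{\beta y}\Big)\Big(1-\frac{\gamma y}{p^{r_1+2}}\Big)\Big(1-\frac{\delta y}{p^{r_1+2}}\Big)\cdot L\big(\Pi\times\Sigma,1+\tfrac{t_1}2\big), \]
where $y$ runs over the two Hecke parameters of $\sigma_p$.
\end{theorem}

This is Novodvorsky's integral, written as a classical cup product. It does not involve Theorem \ref{thm:hida} and is valid for $r_2\ge0$. The Euler factor is non-zero. Indeed, $\alpha y,\dots,\delta y$ have complex absolute value $p^{r_1+1-t_1/2}$. So only the first two factors could vanish, and only if $t_1=0$; but then $v(\alpha y),v(\beta y)\le r_1$. We fix such a datum from now on.

\subsection{Periods in the geometric range}

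Let $\pi'$ be globally generic with cuspidal transfer to $\GL_4$, unramified and Klingen-ordinary at $p$, of weight $\nu'=(r_1',r_2')$ with $r_1'-r_2'\ge3$. Let $g'$ be a newform of weight $t_2'+2$, with the level and character of $g$, generating $\sigma'$. Suppose that
\[ 1\le t':=t_2'-r_1'+r_2'\le r_2', \]
and that $\chi_{\pi'}\chi_{\sigma'}$ is residually equal to $\chi_\pi\chi_\sigma$. Let $\eta'\ne0$ be an ordinary class of level $K^p\Kl(p)$ in the $\pi'$-part of $H^2$. Put $V'=V(\pi')^*\otimes V(\sigma')^*(-1-r_1')$.

\begin{theorem}[\cite{HJS20,LZ20b}]\label{thm:geom}
There are classes $z_m\in H^1(\QQ,V'\otimes\cO[\Gamma_m])$ with the following properties.
\begin{enumerate}[(a)]
\item They come from a lattice in $V'$ independent of $m$, are unramified outside $S$ and $m$, and lie in $\Hf$ at $p$.
\item If $\Psi$ factors through $\Gamma_m$ and $\ell\nmid m$ is not in $S$, then
\[ z_{m\ell}(\Psi)=\det\big(1-\ell^{-1}\Psi(\ell)\Frob_\ell\mid V'\big)\,z_m(\Psi). \]
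\item There is a non-zero $\eta'_{\mathrm{dR}}\in\mathrm{Fil}^0\mathbf{D}_{\mathrm{cris}}\big(V(\pi')^+\otimes V(\sigma')(r_1'+2)\big)$ such that
\[ \langle\log z_m(\chi),\eta'_{\mathrm{dR}}\rangle=\langle x_m(\nu',g')(\chi),\eta'\rangle \]
for all $m$ and all characters $\chi$ of $\Gamma_m$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are the tame part of \cite{HJS20}, whose proof is local at $\ell$; ordinarity is needed there only for the $p$-power tower. Integrality requires a smoothing factor depending on an auxiliary prime. We take this prime to be $1\bmod p$, with $\chi_\pi\chi_\sigma$ residually non-trivial at it, and include it in $S$. The factor is then a unit of $\cO[\Gamma_m]$.

Part (c) is the regulator formula of \cite[\S\S4--5]{LZ20b} for the twist of $\pi'$ by $\chi$, with Klingen-type data at $p$. Its non-zero constant depends only on the weights and the components at $p$. Since $\chi(p)=1$, the constant is independent of $\chi$, and we have absorbed it into $\eta'_{\mathrm{dR}}$.

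\section{Integrality of the critical period}\label{sect:integral}

\subsection{Statement}

\begin{proposition}\label{prop:int}
There is an integer $c_0\ge0$ with the following property. Let $x\in H^1(\fX(p),\fF_\nu)$ be, after inverting $p$, the restriction of a classical class $x^{\mathrm{cl}}$. If $n\ge0$ and some power of $\cU$ maps $x$ into $p^nH^1(\fX(p),\fF_\nu)$, then $\langle x^{\mathrm{cl}},\eta\rangle\in p^{n-c_0}\cO$.
\end{proposition}

If $r_2\ge1$ this is immediate from Theorem \ref{thm:hida}, since $ex\in p^nM_\nu$. The rest of this section treats $r_2=0$, and is not used otherwise. In this case $w=1$ and $k=r_1+2\ge3$.

\subsection{The case $r_2=0$}

We use the spherical operator $\cT=\cT_1\cT_2$ of \cite[\S7.1]{Pil20}, which passes through paramodular level:
\[ (\cT_1f)(A)=p^{-2-w}\sum_{C_1\subset A[p]}\varphi^*f(A/C_1^\perp),\qquad (\cT_2f)(A')=p^{-1}\sum_{C_2}\varphi^*f(A'/C_2). \]
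The subgroups $C_1,C_2$ have order $p$, and $C_2$ lies in the kernel of the polarisation of $A'$. Both factors are integral cohomological correspondences on $\cV^{k,w}$ when $w\ge1$ and $k+w\ge2$.

\begin{lemma}\label{lem:modp}
The map $H^i(X,\cV_\nu/p)[\cT^{-1}]\to H^i(\fX(p),\fF_\nu/p)[\cU^{-1}]$ is bijective for $i=0$ and injective for $i=1$.
\end{lemma}

\begin{proof}
We may take $\cO=\ZZ_p$. Put $\cV=\cV_\nu/p$ and $\cL=\omega_C^k\otimes\det\omega(-\partial)$, and let $\mu:\cV\to\cL$ be the projection on $\fX(p)$. As $\cU$ lowers the level, we may replace $\fF_\nu/p$ by $\cL$. The locus of $p$-rank zero has codimension 2 in the special fibre, so we may replace $X$ by $\fX$. Let $Z$ be the smooth divisor of $p$-rank one, cut out by the Hasse invariant $\Ha$. The map $\fX(p)\to\fX$ is an isomorphism along $Z$.

\emph{Step 1: the ordinary locus.} The kernel of an isogeny occurring in $\cT$ has multiplicative part $\mu_p$, $\mu_p\times\mu_p$ or $\mu_p\times\mu_{p^2}$. In the last two cases $\varphi^*$ is divisible by $p^{k+2w}$. These terms vanish modulo $p$ after division by $p^{3+w}$, since $k+w>3$.

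In the first case, fix the multiplicative part $C_0$. There are $p^3$ such isogenies, and in Serre--Tate coordinates their sum is a trace divisible by $p^3$. On $\det\omega$, the map $\varphi^*$ is $p$ times an isomorphism preserving $\Ha$. On $\omega/p$ it has rank one: it factors through $\omega_{\varphi(A[p])}$, and its image is the kernel of $\omega\to\omega_{C_0}$.

Hence $\cT$ commutes with $\Ha$, and $\cT=\cT'\mu$ for a map $\cT'$ from sections of $\cL$ to sections of $\cV$. In $\mu\cT'$, evaluated at $(A,C)$, the terms with $C_0=C$ vanish and the others sum to $\cU$. So on sections over the ordinary locus, $\mu$ intertwines $\cT$ and $\cU$, and becomes bijective when they are inverted.

\emph{Step 2: polar parts.} Let $P=H^0(\cV(\infty Z)/\cV)$, and define $P'$ likewise for $\cL$. Along $Z$ there is a unique $C$. Write $\cT=\cT^{\mathrm g}+\cT^{\mathrm b}$, where $\cT^{\mathrm b}$ collects the terms with $C_1\subset C^\perp$. This condition is open and closed, because $C$ is multiplicative. The computation of Step 1 is local and the ordinary locus is dense. So both summands commute with $\Ha$, the operator $\cT^{\mathrm g}$ factors through $\mu$, and $\mu\cT^{\mathrm g}=\cU\mu$, $\mu\cT^{\mathrm b}=0$. Thus $\mu:P\to P'$ intertwines $\cT$ and $\cU$, and $\cT=\cT^{\mathrm b}$ on its kernel.

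We claim that $\cT^{\mathrm b}$ lowers the order of a pole. It then follows that $P[\cT^{-1}]\to P'[\cU^{-1}]$ is injective. After multiplying by $\Ha^j$, the claim is that $\cT^{\mathrm b}$ vanishes along $Z$ in weight $(k,w')$, where $w'=1+j(p-1)$ and $j\ge1$. Note that $k+w'\ge p+3$.

Take a point $A$ over $\cO_{\mathbf C_p}$, away from the boundary, with $p$-rank one and $\Ha(A)\equiv0\bmod p$. The connected part of $A[p^\infty]$ is an extension of a formal group $\mathcal E$ of height 2 by $\mu_{p^\infty}$, and its $p$-torsion is $C^\perp$. Each subgroup $B\subset\mathcal E$ of order $p$ has $\omega_B\cong\cO_{\mathbf C_p}/p^{1/(p+1)}$ \cite[\S3.10]{Kat73}. We estimate the terms of $\cT_1$ with $C_1\subset C^\perp$, applied to the integral section $\cT_2f$.

The term $C_1=C$ has valuation at least $k+w'-2>0$. Every other $C_1$ is a splitting of $C^\perp\to\mathcal E[p]$ over some $B$. For fixed $B$, the splittings form a trivial torsor under the Cartier dual of $B$. Its coordinate ring is $\cO_{\mathbf C_p}[z]/(z^p-az)$ with $v(a)=p/(p+1)$, so all traces from it are divisible by $a$. Over this torsor, $\varphi$ is a fixed isogeny with kernel $C\times B$ followed by an \'etale isogeny. So $\varphi^*$ has elementary divisors $p$ and $p^{1/(p+1)}$ on $\omega$. The sum over the torsor therefore has valuation at least
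\[ -2-w'+\Big(w'+\frac{k+w'}{p+1}\Big)+\frac p{p+1}=\frac{k+w'-p-2}{p+1}>0. \]
The reductions of our points are dense in $Z$, which proves the claim.

\emph{Step 3.} We have $H^1(\fX^{\ord},\cV)=0$, because cuspidal sheaves have no higher direct images on the minimal compactification, whose ordinary locus is affine. So $H^0(\fX,\cV)$ and $H^1(\fX,\cV)$ are the kernel and cokernel of $H^0(\fX^{\ord},\cV)\to P$. The corresponding map for $\cL$ has kernel $H^0(\fX(p),\cL)$, and its cokernel embeds in $H^1(\fX(p),\cL)$. The lemma follows from Steps 1 and 2 by a diagram chase.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:int} for $r_2=0$]
Let $\mathcal A$ be the $\cT$-ordinary summand of the perfect complex $R\Gamma(X,\cV_\nu)$, and let $\mathcal B=R\Gamma(\fX(p),\fF_\nu)[\cU^{-1}]$. By the lemma, the cone of $\mathcal A\to\mathcal B$ has no $H^0$ modulo $p$. So its $H^0$ is divisible and its $H^1$ is torsion-free. As $H^1(\mathcal A)$ is finitely generated, $H^1(\mathcal A)\to H^1(\mathcal B)$ is injective with torsion-free cokernel.

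Fix $t\in\TT$ with $\lambda_\pi(t)\ne0$ which projects the ordinary classical classes into the $\lambda_\pi$-eigenspace. By (H1), this eigenspace comes from cuspidal representations in the packet of $\pi$, all with component $\pi_p$ at $p$. The ordinary line of $\pi_p$ is spanned by the projection of the spherical vector, on which $\cT$ acts by a unit congruent to $\alpha\beta/p$. Hence $e(tx^{\mathrm{cl}})=ey$ for some $y\in H^1(\mathcal A)[1/p]$.

The operator $\cU$ is topologically nilpotent on the classical classes killed by $e$. So for large $a$, the class $p^atx-p^ay$ lies in $\bigcap_jp^jH^1(\mathcal B)$. Since $x\in p^nH^1(\mathcal B)$, we get $p^ay\in p^{a+n}H^1(\mathcal B)$, and hence $p^ay\in p^{a+n}H^1(\mathcal A)$. Thus $\lambda_\pi(t)\langle x^{\mathrm{cl}},\eta\rangle=\langle y,\eta\rangle$ lies in $p^n\langle H^1(\mathcal A),\eta\rangle$.
\end{proof}

\section{Congruences between weights}

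\subsection{Multiplication by the Hasse invariant}

Fix $n\ge1$. Let $h$ be a large multiple of $2(p-1)p^{n-1}$, and put
\[ \nu'=(r_1+2h,\ r_2+h),\qquad t_2'=t_2+2h. \]
Then $t'=h-2-t_1$, so these weights are in the geometric range. The ordinary form $g$ lies in a Hida family which is \'etale over weight space at $g$. So, for sufficiently divisible $h$, there is a newform $g'$ over $\cO$ of weight $t_2'+2$, with the level and character of $g$, such that $g'^{[p]}\equiv g^{[p]}\bmod p^n$.

\begin{lemma}\label{lem:hasse}
There is a map $H^1(\fX(p),\fF_{\nu'}/p^n)\to H^1(\fX(p),\fF_\nu/p^n)$ which commutes with $\TT$ and $\cU$ and sends $x_m(\nu',g')$ to $x_m(\nu,g)$ for every $m$.
\end{lemma}

\begin{proof}
The weight $\nu'$ corresponds to $(k+3h,w-h)$. Modulo $p^n$, the sheaf $\omega_C^{3h}$ is canonically trivial, and $\Ha^{h/(p-1)}$ lifts canonically to a section of $(\det\omega)^h$. Together these give a map $\fF_{\nu'}/p^n\to\fF_\nu/p^n$.

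On the ordinary locus, both sections are powers of trivialisations coming from the Igusa tower. They are therefore preserved by prime-to-$p$ isogenies. They are also preserved by the isogenies in $\cU$, once $\varphi^*$ on $\det\omega$ has been divided by $p$. By density the same holds everywhere. The normalising powers of $\ell$ in the two weights are congruent modulo $p^n$. This proves the equivariance.

The Gysin map is functorial in the coefficient line bundle. On the ordinary locus for $H$, our map is the usual identification of $p$-adic forms of congruent weights. Under it, $E^\Phi(0,t_1+1-h)\boxtimes g'^{[p]}$ and $E^\Phi(0,t_1+1)\boxtimes g^{[p]}$ agree modulo $p^n$, and so do their translates.
\end{proof}

\subsection{The Hecke module}

Let $N$ be a module over an $\cO$-algebra $R$. An \emph{eigenfunctional} is a non-zero map $\xi:N\to\cO_\xi$, to the integers of a finite extension of $L$, which is linear over some homomorphism $R\to\cO_\xi$. The next proposition is all that we retain from the automorphic theory.

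\begin{proposition}\label{prop:data}
Suppose $L(\Pi\times\Sigma,1+\frac{t_1}2)\ne0$. There are non-zero $\theta,c_1\in\cO$ such that, for every large $n$, the following data exist.
\begin{itemize}
\item[(A1)] A reduced local finite flat $\cO$-algebra $R$, a homomorphism $\lambda:R\to\cO/p^n$, and a free $R$-module $T_R$ with $G_S$-action such that $T_R\otimes_\lambda\cO/p^n\cong T/p^n$. We put $D_R=T_R^*(1)$.
\item[(A2)] A finite $R$-module $N$ without $p$-torsion, elements $x_m\in N[\Gamma_m]$, and a $\lambda$-linear map $\eta_n:N\to\cO/p^n$ with $\eta_n(x_1)=\theta$.
\item[(A3)] A $G_{\Qp}$-stable submodule $D_R^+\subset D_R$ whose image in $D/p^n$ contains that of $c_1D^+$.
\item[(A4)] For each eigenfunctional $\xi$, writing $T_\xi=T_R\otimes_R\cO_\xi$:
\begin{enumerate}[(i)]
\item a torsion-free $G_{\Qp}$-quotient $T_\xi^-$ of $T_\xi$, through which the pairing with $D_R^+$ factors;
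\item classes $z_m\in H^1(\QQ,T_\xi\otimes\cO[\Gamma_m])$, unramified outside $S$ and $m$, satisfying the relation of Theorem \ref{thm:geom}(b);
\item a non-zero $v_\xi\in H^1(\Qp,T_\xi^-)$ such that every $z_m$ maps to $\xi(x_m)v_\xi$ in $H^1(\Qp,T_\xi^-)[\Gamma_m]$;
\item an element of $G_\QQ$ acting on both $T_\xi$ and $T_\xi^*(1)$ by scalars different from $1$.
\end{enumerate}
\end{itemize}
\end{proposition}

\begin{proof}
\emph{The module.} Put $\theta=p^{c_0}\langle x_1(\nu,g),\eta\rangle$, which is non-zero by Theorem \ref{thm:crit}. Let $N_0\subset M_{\nu'}$ be the $\TT$-span of the coefficients of all the $ex_m(\nu',g')$. Write $y_j'$ for coefficients of the $x_m(\nu',g')$, and $y_j$ for the corresponding classical coefficients of the $x_m(\nu,g)$. For $h_j\in\TT$, put
\[ \eta_n\Big(\sum h_j\,ey_j'\Big)=p^{c_0}\Big\langle\sum h_jy_j,\eta\Big\rangle\bmod p^n. \]
This is well defined. Indeed, if $\sum h_jey_j'=0$, then a power of $\cU$ kills $\sum h_jy_j'$ modulo $p^n$. By Lemma \ref{lem:hasse} it also kills $\sum h_jy_j$ modulo $p^n$, and Proposition \ref{prop:int} applies.

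The map $\eta_n$ is $\lambda_\pi$-linear, so it factors through the localisation $N$ of $N_0$ at the maximal ideal of $\pi$. Let $x_m$ be the image of $ex_m(\nu',g')$ in $N[\Gamma_m]$, and let $R$ be the image of $\TT$ in $\mathrm{End}(N)$. If $t\in\TT$ kills $N$, then $\lambda_\pi(t)\theta\equiv0\bmod p^n$. Decreasing $n$ by a constant, we obtain $\lambda$ and (A2).

\emph{The eigenforms.} Every eigensystem in $N[1/p]$ has the residual representation of $\pi$, which is absolutely irreducible by (H1). So it does not come from the boundary, and it belongs to cuspidal representations $\pi'$ with cuspidal transfer to $\GL_4$. In particular $R$ is reduced.

These $\pi'$ are tempered \cite{GT19,Car12} and have quasi-paramodular vectors, so they are generic away from $p$ and $\infty$ \cite[Theorem 6.10]{Oka19}. They are generic at $\infty$ because they contribute to $H^1$. At $p$, the ordinary vector makes $\pi'_p$ a subquotient of the induction of an irreducible unramified representation of the Klingen Levi. Two of its parameters have valuation $\le r_2'+1$, and two have valuation $\ge r_1'+2$. As $r_1'>r_2'$, this induction is irreducible \cite[Table A.1]{RS07}. So $\pi'_p$ is unramified and Klingen-ordinary, and $\pi'$ is the globally generic member of its packet.

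By Carayol's theorems \cite{Cary94}, there is a representation $W_R$, free of rank 4 over $R$, with the Hecke traces. It reduces under $\lambda$ to a lattice $W\subset V(\pi)$ modulo $p^n$. Likewise a lattice $W'\subset V(\sigma')$ is congruent to one in $V(\sigma)$. Then $T_R=W_R^*\otimes W'^*(-1-r_1')$ satisfies (A1).

\emph{The submodule.} Let $W_R^+$ consist of the vectors of $W_R$ that lie in $V(\pi')^+$ for every $\pi'$, and put $D_R^+=W_R^+\otimes W'(r_1'+2)$. Fix an element $\rho$ of the inertia group at $p$ whose cyclotomic character $\kappa$ has infinite order. On $\bigwedge^2V(\pi')^+$ it acts by $\kappa'=\kappa^{-r_2'-1}$. So its characteristic polynomial on $\bigwedge^2W_R$ is $(X-\kappa')Q(X)$ for some $Q\in R[X]$.

At every $\pi'$, the operator $Q(\kappa')Q(\rho)$ has image in $\bigwedge^2V(\pi')^+$, since it is zero unless $\kappa'$ is a simple root. Under $\lambda$ it reduces to the analogous operator for $\pi$. That operator is independent of $n$, and it is non-zero, because $r_2+1$ is strictly smaller than every other sum of two of $0,r_2+1,r_1+2,r_1+r_2+3$. Contracting the image of $Q(\kappa')Q(\rho)$ with $W_R^*$ gives vectors of $W_R^+$. Their reductions span $c_1(W\cap V(\pi)^+)$ modulo $p^n$, for a fixed $c_1\ne0$. This is (A3).

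\emph{The Euler systems.} An eigenfunctional $\xi$ is the pairing with a class $\eta'$ as in Theorem \ref{thm:geom}. Let $T_\xi^-$ be the quotient dual to $V(\pi')^+\otimes V(\sigma')(r_1'+2)$. It has exactly one positive Hodge--Tate weight, namely $t'+1$. By (P) it has no residual invariants. So $H^1(\Qp,T_\xi^-)$ is torsion-free, and $\Hf(\Qp,T_\xi^-[1/p])$ is a line, on which $\langle\log(-),\eta'_{\mathrm{dR}}\rangle$ is a coordinate. Let $v_\xi$ be the vector with coordinate $1$. After scaling $v_\xi$ and all the $z_m$ by one constant, Theorem \ref{thm:geom} gives (i)--(iii).

For (iv), consider the image of $G_\QQ$ in $\GL(V')\times\ZZ_p^\times$. Its Lie algebra is a semisimple $G_\QQ$-module, so the surjection onto the Lie algebra of $\ZZ_p^\times$ has an equivariant section. The image of $1$ acts on $V'$ by a scalar, by Schur's lemma. Taking determinants shows that this scalar is $1+t'/2$. So it acts on $V'^*(1)$ by $-t'/2\ne0$, and we exponentiate a small multiple of it.
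\end{proof}

By (ii) and (iii), the $x_m$ satisfy the same norm relations as the $z_m$, with Euler factors in $R$.

\section{Kolyvagin derivatives}

In this section we suppose given a class $s$ as in Lemma \ref{lem:s}, and data as in Proposition \ref{prop:data}. We write $\Gamma^\vee$ for the Pontryagin dual of a finite group $\Gamma$.

\subsection{Galois elements}

The choices in this subsection do not depend on $n$.

\begin{lemma}\label{lem:tau}
There are elements $\tau_i\in\tau G_{\Omega_0}$, indexed by a finite set $I=\{1,2,\dots\}$, such that:
\begin{enumerate}[(a)]
\item every non-zero class in $H^1(G_S,\bar T)$ has a non-zero value in $\bar T/(\tau-1)\bar T$ at some $\tau_i$;
\item $s(\tau_i)\ne0$ in $D/(\tau-1)D\cong\cO$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (H3), a non-zero class in the finite group $H^1(G_S,\bar T)$ restricts to a non-zero equivariant homomorphism on $G_{\Omega_0}$. By (H1), its values span $\bar T$. So its value modulo $\tau-1$ is non-zero on a non-empty open subset of $\tau G_{\Omega_0}$. In the same way $s$ gives a non-zero homomorphism $G_{\Omega_0}\to D/(\tau-1)D$. As the target is torsion-free, (b) holds on a dense subset of $\tau G_{\Omega_0}$.
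\end{proof}

\begin{lemma}\label{lem:delta}
The Frobenius lifts $\phi\in G_{\Qp(\mu_{p^\infty})}$ all have the same determinant $\Delta=\det(1-\phi\mid T)$, and $\Delta\ne0$. They surject onto $\Gal(\QQ(\mu_{p^\infty},p^{1/p^\infty})/\QQ(\mu_{p^\infty}))$.
\end{lemma}

\begin{proof}
By ordinarity, $V|_{G_{\Qp}}$ is triangular, and each diagonal character is an unramified character times the $j$-th power of the cyclotomic character. By purity, the corresponding eigenvalue of $\phi$ has complex absolute value $p^{\pm(j+t_1/2)}$. This is not $1$, since $j\ge1$ or $j\le-1-t_1$. The inertia subgroup already surjects onto the Kummer group, because $p^{1/p}$ (or $2^{1/4}$, if $p=2$) lies in no abelian extension of $\Qp$.
\end{proof}

\subsection{Auxiliary primes}

Now fix $n$. The group $G_{\QQ(\mu_{p^\infty})}$ acts semisimply on $T_R[1/p]$, so its Zariski closure is reductive. Semisimple elements contain a dense open subset of each component of a reductive group \cite[II.1]{Spa82}. We may therefore move each $\tau_i$ slightly in $G_{\QQ(\mu_{p^\infty})}$ to make it semisimple on $T_R[1/p]$. We do this without changing it on $T/p^n$, on $s\bmod p^n$, or on the cocycles of Lemma \ref{lem:tau}(a).

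At each point of $R$, an eigenvalue of $\tau_i$ that is residually $1$ has geometric multiplicity one by (H2), so it is a simple root. Replace $R$ by the local factor of $R[u_i:i\in I]/(\det(u_i-\tau_i))$ in which the $u_i$ are residually $1$. Extend scalars in all the data, and put $\lambda(u_i)=1$. The new ring is still reduced, so (A1)--(A4) persist.

The operator $1-u_i^{-1}\tau_i$ on $T_R$ is equivalent to $\mathrm{diag}(1,\dots,1,0)$. Its adjugate is therefore $e_i\otimes e_i^*$, where $e_i$ and $e_i^*$ generate the kernels of the operator and of its transpose. The element $c(i)=e_i^*(e_i)$ is non-zero at every point of $R$, since $u_i$ is a simple root.

Choose $K\ge n$, and then $K'$ much larger than $K$. Choose distinct primes $\ell_i\notin S$ whose Frobenius agrees with $\tau_i$ on $T_R/p^K$, on $\mu_{p^{K'}}$, on $s\bmod p^n$ and on the cocycles of Lemma \ref{lem:tau}(a).

For a prime $q\equiv1\bmod p^{K'}$, let $\chi_q:(\ZZ/q)^\times\to\ZZ/p^{K'}$ be the power residue symbol. Thus $\chi_q(\ell)$ records the action of $\Frob_q$ on a $p^{K'}$-th root of $\ell$. The Kummer extensions of the $\ell_j$ are totally ramified at primes outside $S$. So by Chebotarev's theorem and Lemma \ref{lem:delta}, there is a set $Q$ of further primes $q_*,q_0$ and $q_i$ ($i\in I$), all $\equiv1\bmod p^{K'}$, such that:
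\begin{itemize}
\item $\det(1-\Frob_q\mid T)\equiv\Delta\bmod p^n$ for all $q\in Q$;
\item $\chi_{q_*}(p)$ generates the group of possible values of $\chi_q(p)$, and $\chi_{q_*}(\ell_j)=0$ for all $j\in I$;
\item the characters $a_i=\chi_{q_i}$, for $i\in I\cup\{0\}$, satisfy $a_i(p)=0$ and $a_i(\ell_j)=\delta_{ij}$ for $j\in I$.
\end{itemize}
Adding to $\chi_{\ell_i}$ a combination of $\chi_{q_*}$ and the $a_j$ with $j\in I$, we obtain a character $b_i$ which vanishes at $p$ and at the $\ell_j$ with $j\ne i$. At $\ell_i$, choose a Frobenius lift $\phi_i$ and a tame generator $\varsigma_i$ with $b_i(\phi_i)=0$ and $b_i(\varsigma_i)=1$. Finally put
\[ R'=R/p^K,\qquad \psi=u_1^{-a_0}\prod_{i\in I}u_i^{-a_i},\qquad T'=T_R\otimes R'(\psi),\qquad D'=T'^*(1). \]
The character $\psi$ is well defined for large $K'$. It is trivial on $G_{\Qp}$, and $\lambda\circ\psi=1$. Moreover, $\phi_i$ acts on $T'$ as $u_i^{-1}\tau_i$.

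For local classes $x$ in $T'$ and $x'$ in $D'$ at $\ell_i$, define coordinates by
\[ \fin_ix=e_i^*(x(\phi_i)),\quad x(\varsigma_i)=(\sing_ix)\,e_i,\qquad \fin_ix'=x'(\phi_i)(e_i),\quad x'(\varsigma_i)=(\sing_ix')\,e_i^*. \]
Since $\ell_i\equiv1\bmod p^{K'}$, the local Tate pairing is a unit multiple of
\begin{equation}\label{eq:tate}
\fin_ix\cdot\sing_ix'-\sing_ix\cdot\fin_ix'.
\end{equation}

\subsection{Lifting the Selmer class}

Put $S'=S\cup Q\cup\{\ell_i:i\in I\}$.

\begin{proposition}\label{prop:lift}
There are a non-zero $c_2\in\cO$, independent of $n$ and $K$, and a class $\tilde s\in H^1(G_{S'},D')$ with $\lambda(\tilde s)=c_2s$, which is trivial on $(S\cup Q)\setminus\{p\}$ and which at $p$ comes from $D_R^+$.
\end{proposition}

\begin{proof}
We first lift $c_1\Delta s\bmod p^n$ locally. It is trivial on $(S\cup Q)\setminus\{p\}$, and there we lift it to $0$. At $\ell_i$ we take an unramified lift. At $p$ it comes from the image of $D_R^+$, by (A3). It lifts to $H^1(\Qp,D_R^+)$ because, by (P) and local duality, $H^2(\Qp,-)$ vanishes on all subquotients of $D_R$.

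For a finite $R'$-module $Y$, let $\cS(Y)$ be the group of classes in $H^1(G_{S'},T'\otimes Y)$ that are trivial at every $\ell_i$. This functor is left exact, because $T'\otimes Y$ has no global invariants and $H^0(\QQ_{\ell_i},T'\otimes Y)=e_i\otimes Y$ is exact in $Y$.

The length of $\cS(\cO/p^n)$ is bounded independently of $n$ and $K$. Indeed, its singular parts at each $q\in Q$ lie in a group of length at most that of $\cO/\Delta$. A class in $\cS(\cO/p^n)$ unramified at $Q$ belongs to $H^1(G_S,T/p^n)$. If it were non-zero, a multiple of it would contradict Lemma \ref{lem:tau}(a).

Let $\mathfrak a$ be the kernel of $\lambda$ on $R'$, and let $Y_0=\cS(R'^\vee)^\vee$. By left exactness, $Y_0/\mathfrak aY_0$ is dual to $\cS((\cO/p^n)^\vee)$, so it has bounded length. By Nakayama's lemma and the determinant trick, $Y_0$ is killed by some $a\in R'$ with $\lambda(a)=p^C$, for $C$ independent of $n$ and $K$. Every $Y$ embeds in a power of $R'^\vee$, so $a$ kills every $\cS(Y)$.

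We now apply Poitou--Tate duality to $\mathfrak aD'$, whose Cartier dual is $T'\otimes\mathfrak a^\vee$. The obstruction to lifting $c_1\Delta s$ globally lies in $H^2(G_{S'},\mathfrak aD')$ and is locally trivial. So it lies in a quotient of $\cS(\mathfrak a^\vee)^\vee$, and is killed by $a$. The cokernel of
\[ H^1(G_{S'},\mathfrak aD')\to\bigoplus_{v\in S\cup Q}H^1(\QQ_v,\mathfrak aD') \]
embeds in $\cS(\mathfrak a^\vee)^\vee$, so it too is killed by $a$. Hence $p^{2C}c_1\Delta s$ has a global lift equal to $a^2$ times the chosen local lifts on $S\cup Q$.
\end{proof}

\subsection{Derivative classes}

Fix an eigenfunctional $\xi$. Put $\Lambda=\cO_\xi/p^K$ and $T_\Lambda=T'\otimes_{R'}\Lambda$. We allow one more prime $\ell_0\notin S'$, and call it \emph{admissible} if its Frobenius agrees with $\tau_1$ on $T_\xi/p^K$ and on $\mu_{p^{K'}}$, and
\[ a_0(\ell_0)=1,\qquad a_i(\ell_0)=b_i(\ell_0)=0\quad(i\in I). \]
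We define $b_0,\phi_0,\varsigma_0$ as before. Then $\phi_0$ acts on $T_\Lambda$ as $\phi_1$ does, so we put $e_0=e_1$, $e_0^*=e_1^*$ and $c(0)=c(1)$. We now have $a_i(\phi_j)=\delta_{ij}$ and $b_i(\phi_j)=0$ for all $i,j\in I\cup\{0\}$.

For $d\subset I\cup\{0\}$, put
\[ m_d=\prod_{q\in Q}q\prod_{i\in d}\ell_i,\qquad \eps_d=\prod_{i\in d}\eps_i,\qquad \Psi_d=\psi\prod_{i\in d}(1+\eps_i)^{b_i}. \]
The $\eps_i$ are variables, and we work modulo monomials of degree $|d|+2$. For large $K'$, the map $\Psi_d$ is a character of $\Gamma_{m_d}$. Let $x^{(d)}\in N/p^K$ be the coefficient of $\eps_d$ in $x_{m_d}(\Psi_d)$. For $d\subset I$ it does not depend on $\xi$.

\begin{lemma}\label{lem:kappa}
There are classes $\kappa_d\in H^1(\QQ,T_\Lambda)$, unramified outside $S$ and $m_d$, with image $\xi(x^{(d)})v_\xi$ in $H^1(\Qp,T_\xi^-/p^K)$, such that for $i\in d$
\[ \fin_i\kappa_d=0,\qquad c(i)\big(\sing_i\kappa_d+\fin_i\kappa_{d\setminus i}\big)=0. \]
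\end{lemma}

\begin{proof}
None of our modules has global invariants. So a class which vanishes modulo several ideals of the coefficient ring comes from a unique class with coefficients in their intersection.

For $j\in d$, the class $z_{m_d}(\Psi_d)$ vanishes modulo $\eps_j$, because the Euler factor at $\ell_j$ is $\det(1-\phi_j\mid T_\Lambda)=0$. So it has coefficients in the ideal $(\eps_d)$. We define $\kappa_d$ by writing its leading term as $\eps_d\kappa_d$. The assertion at $p$ follows from (A4)(iii).

Now fix $i\in d$. Adjoin a variable $y$, and let $z=z_{m_d}(\Psi_d(1+y)^{a_i})$. This class still vanishes modulo $\eps_j$ for $j\ne i$. Modulo $\eps_i$ it is the class for $d\setminus i$, multiplied by
\[ \det\big(1-(1+y)\phi_i\mid T_\Lambda\big)=-c(i)\,y+O(y^2). \]
So $z$ is represented by a cocycle with coefficients in $\eps_{d\setminus i}\cdot(y,\eps_i)$, whose leading term is
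\[ \eps_{d\setminus i}\big(-c(i)\,y\,\kappa_{d\setminus i}+\eps_i\kappa_d\big). \]
For large $K'$, the tame relation between $\phi_i$ and $\varsigma_i$ gives $(\phi_i-1)z(\varsigma_i)=(\varsigma_i-1)z(\phi_i)$. Applying $e_i^*$, we get $y\,e_i^*(z(\varsigma_i))=\eps_i\,e_i^*(z(\phi_i))$. The class $\kappa_{d\setminus i}$ is unramified at $\ell_i$. So the terms of degree $|d|+1$, divided by $\eps_{d\setminus i}$, give
\[ c(i)\,y\eps_i\sing_i\kappa_d=-c(i)\,y\eps_i\fin_i\kappa_{d\setminus i}+\eps_i^2\fin_i\kappa_d. \]
Comparing coefficients proves both identities.
\end{proof}

\subsection{The linear relation}

For $d\subset I$, define
\[ f_d=\prod_{i\in d}(-\sing_i\tilde s)\prod_{i\in I\setminus d}\fin_i\tilde s\ \in R',\qquad\text{and put}\qquad \mathbf x=\sum_{d\subset I}f_d\,x^{(d)}\in N/p^K. \]

\begin{proposition}\label{prop:relation}
If $K$ is large enough in terms of $n$, then $\mathbf x\equiv0\bmod p^nN$.
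\end{proposition}

\begin{proof}
Since $R$ is reduced and $N$ is torsion-free, there are finitely many eigenfunctionals $\xi$ and a constant $K_0$ with the following property: an element of $N$ whose images under these $\xi$ are all divisible by $p^{K_0}$ lies in $p^nN$. Suppose that $K\ge K_0$ and that $v(\xi(\mathbf x))<K_0$ for one of them. We show that $K$ is bounded. In this proof, \emph{bounded} means bounded independently of $K$ and of the primes chosen.

\emph{Reciprocity.} For an admissible $\ell_0$, put
\[ \kappa=\sum_{d\subset I}f_d\kappa_d,\qquad\kappa'=\sum_{d\subset I}f_d\kappa_{d\cup0},\qquad c=\prod_{i\in I\cup\{0\}}c(i). \]
The class $\kappa$ does not depend on $\ell_0$, and $v(c)$ is bounded. We pair $\kappa$ and $\kappa'$ with the image of $\tilde s$ over $\Lambda$.

Consider the place $\ell_i$ with $i\in I$, and group the terms $d$ and $d\cup i$, where $i\notin d$. By \eqref{eq:tate} and Lemma \ref{lem:kappa}, their contribution to the pairing with $c\kappa$ is a multiple of
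\[ f_d\sing_i\tilde s+f_{d\cup i}\fin_i\tilde s=0. \]
The same holds for $c\kappa'$. There is no contribution from $(S\cup Q)\setminus\{p\}$. At $p$, by (A4)(i), both pairings are multiples of $\zeta=\langle v_\xi,\tilde s\rangle$. At $\ell_0$, both $\kappa$ and $\tilde s$ are unramified. So global reciprocity gives, in $\Lambda$,
\[ c\,\xi(\mathbf x)\,\zeta=0,\qquad c\fin_0\kappa\cdot\fin_0\tilde s\in c\,\zeta\Lambda. \]
Therefore
\begin{equation}\label{eq:key}
c\cdot\xi(\mathbf x)\cdot\fin_0\kappa\cdot\fin_0\tilde s=0\quad\text{in }\cO_\xi/p^K.
\end{equation}
It remains to find an admissible $\ell_0$ for which the last two factors have bounded valuation.

\emph{Choice of $\ell_0$.} The class $\kappa$ maps to $\xi(\mathbf x)v_\xi$ at $p$, so it has order at least $p^{K-C}$ with $C$ bounded. The same is true of $\tilde s$ over $\Lambda$, because some $f_d$, and hence some local coordinate of $\tilde s$, has bounded valuation.

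Let $E$ be the abelian field cut out by the $\chi_q$ for $q\in Q$ and the $\chi_{\ell_i}$ for $i\in I$. By ramification, it is linearly disjoint from $\QQ(T_\xi,\mu_{p^\infty})$. Let $\Omega$ be their compositum. By (A4)(iv), a central element of $\Gal(\Omega/\QQ)$ acts on $T_\Lambda$ and on $T_\Lambda^*(1)$ by fixed scalars different from $1$. So restriction to $\Omega$ has kernel of bounded exponent for both modules.

By (H1), the stable submodules of $T_\Lambda$ and its dual are the multiples of these modules by powers of a uniformiser. Hence each of the homomorphisms $e_0^*\circ\kappa$ and $\tilde s(-)(e_0)$, from $G_\Omega$ to $\Lambda$, takes a value of valuation at most $C'$, with $C'$ bounded.

Choose $\tau_0\in G_\QQ$ which agrees with $\tau_1$ on $\QQ(T_\xi,\mu_{p^\infty})$, and on which $a_0=1$ and $a_i=b_i=0$ for $i\in I$. For each of our two cocycles, consider the $\rho\in G_\Omega$ for which its coordinate at $\rho\tau_0$ has valuation greater than $C'+1$. For large $K$, this set is empty or is a coset of a subgroup of index at least $p^2$. Two such cosets cannot cover $G_\Omega$. So Chebotarev's theorem gives an admissible $\ell_0$ for which $\fin_0\kappa$ and $\fin_0\tilde s$ have valuation at most $C'+1$. Now \eqref{eq:key} bounds $K$.
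\end{proof}

\section{Application to the Bloch--Kato conjecture}

\subsection{The main theorem}

We collect the hypotheses.
\begin{itemize}
\item $\pi$ and $\sigma$ are cohomological cuspidal automorphic representations of $\GSp_4$ and $\GL_2$, with $\pi$ globally generic. They are unramified and ordinary at $p$, and their weights satisfy $r_1\ge r_2\ge0$ and $0\le t_2\le r_1-r_2-1$.
\item If $t_2=r_1-r_2-1$, then $L(\Pi\times\Sigma,\frac12)\ne0$.
\item $V$ satisfies the big image conditions (H1)--(H3) and the $p$-distinction condition (P) of Assumption \ref{ass}.
\end{itemize}

\begin{theorem}\label{thm:main}
Under these hypotheses,
\[ \Hf\big(\QQ,V(\pi)^*\otimes V(\sigma)^*(-1-r_1)\big)=0. \]
\end{theorem}

\begin{proof}
The value $L(\Pi\times\Sigma,1+\frac{t_1}2)$ is non-zero. For $t_1=-1$ this is a hypothesis. For $t_1\ge0$ it holds because $\pi$ has cuspidal transfer to $\GL_4$, and Rankin--Selberg $L$-functions do not vanish in the half-plane $\mathrm{Re}\ge1$. So Proposition \ref{prop:data} applies.

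Suppose the Selmer group is non-zero, and take $s$ as in Lemma \ref{lem:s}. For each large $n$, Proposition \ref{prop:relation} gives $\eta_n(\mathbf x)=0$ in $\cO/p^n$. The class $\lambda(\tilde s)=c_2s$ is unramified at every $\ell_i$. So $\lambda(f_d)=0$ for $d\ne\varnothing$, while $\lambda(f_\varnothing)$ is a unit times $\prod_ic_2s(\tau_i)$. Since $\lambda\circ\psi=1$, the norm relations at $Q$ give $\eta_n(x^{(\varnothing)})=\Delta^{|I|+2}\theta$. Hence
\[ \theta\cdot\Delta^{|I|+2}\prod_{i\in I}c_2\,s(\tau_i)\equiv0\pmod{p^n}, \]
where the $\tau_i$ are the original elements of Lemma \ref{lem:tau}. Every factor on the left is non-zero and independent of $n$. This is a contradiction for large $n$.
\end{proof}

\end{document}
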